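\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,geometry,hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Short proofs of Hamilton-Ivey estimates for gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Chan, Ma, and Zhang. The first two concern $4$-dimensional steady gradient Ricci solitons: the estimate $|{\Rm}|\le cR$ under bounded curvature, and the estimate $\Rm\ge -Cr^{-3/2}$ under linear scalar curvature decay and a proper potential. The third is a criterion for a $3$-dimensional expanding soliton to have positive curvature. Our argument for it gives more: a complete $3$-dimensional gradient expander with nonnegative scalar curvature has nonnegative sectional curvature, with no assumption at infinity.
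\end{abstract}

\section{Introduction}

A gradient Ricci soliton $(M^n,g,f)$ is a connected Riemannian manifold together with a smooth function $f$ solving
\begin{equation}\label{soliton}
\Ric+\na^2f=\tfrac{\kappa}{2}g.
\end{equation}
We consider complete \emph{steady} ($\kappa=0$) and \emph{expanding} ($\kappa=-1$) solitons. Each generates a self-similar Ricci flow, its canonical form. Throughout, $R$ is the scalar curvature and $r$ is the distance from a fixed point.

In dimension three, steady and shrinking solitons have nonnegative sectional curvature, by the Hamilton-Ivey estimate \cite{Ham95,Ive93} and its localization by Chen \cite{Che09}. Chan, Ma, and Zhang \cite{CMZ} proved three theorems on what remains of this in dimension four and for expanders. We reprove all three.

For $4$-dimensional shrinkers with bounded scalar curvature, Munteanu-Wang \cite{MW15} showed that $|{\Rm}|\le cR$. After work of Cao-Cui \cite{CC20}, Chan \cite{Cha19} obtained this estimate for non-Ricci-flat steady solitons with $R\to0$ at infinity. The first theorem needs no decay.

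\begin{Theorem}[{\cite[Theorem 1.3]{CMZ}}]\label{thmA}
A complete, non-Ricci-flat steady gradient Ricci soliton $(M^4,g,f)$ with bounded curvature satisfies $|{\Rm}|\le cR$ on $M$ for some constant $c>0$.
\end{Theorem}

The proof in \cite{CMZ} first bounds $|{\Ric}|/R$ and then runs a second, localized argument for $|{\Rm}|/R+\lambda|{\Ric}|^2/R^2$. We apply the maximum principle once, and form no quotients.

Munteanu-Wang also showed that the negative part of the curvature operator of such a shrinker decays at infinity. The second theorem is a steady counterpart.

\begin{Theorem}[{\cite[Theorem 1.6]{CMZ}}]\label{thmB}
Let $(M^4,g,f)$ be a complete, non-Ricci-flat steady gradient Ricci soliton with $f\to-\infty$ at infinity and $R\le C/(r+1)$. Then, for some constant $C'$,
\[
-C'r^{-3/2}\le \Rm\le C'r^{-1}.
\]
\end{Theorem}

The original proof uses the curvature of the level sets of $f$, derivatives of the projection onto them, and the theorem of Chan-Zhu \cite{CZ21} that $R$ decays either linearly or exponentially. None of these is needed here.

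Expanders can be negatively curved even in dimension three, so a hypothesis is required for them.

\begin{Theorem}\label{thmC}
Let $(M^3,g,f)$ be a complete noncompact expanding gradient Ricci soliton with
\begin{equation}\label{hyp}
\liminf_{x\to\infty}r^2R\ge0.
\end{equation}
Then $M$ is flat, or has positive sectional curvature, or is the product of a line and a positively curved surface. In particular, if $-o(r^{-2})\le R\le o(r^{-1})$ at infinity, then $M$ is flat or has positive sectional curvature.
\end{Theorem}

The last sentence is \cite[Theorem 1.11]{CMZ}. Its proof there relies on Chan's theorems on bounded curvature, properness of $f$, and lower bounds for $R$ \cite{Cha23}, on Shi's estimates, and on an asymptotic estimate of Deruelle \cite{Der17}. Cao-Xie \cite{CX25} later gave another proof for expanders asymptotic to a cone of positive scalar curvature. Both arguments must control the ratio of the least sectional curvature to $R$ at infinity. Ours does not, and so it applies whenever $R\ge0$. To our knowledge, Theorem \ref{thmC} is new in this generality.

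Here is the idea, with its sources. Let $w$ be the largest eigenvalue of $2\Ric-Rg$. Instead of $w/R$ we use the function $R/w-\ln w$ of Hamilton and Ivey, which tends to $+\infty$ as $w\to0^+$ when $R\ge0$. On an expander its differential inequality contains one unfavorable constant. Where $|\na f|$ is small, a bounded weight depending on $f$ compensates for this constant. Where $|\na f|$ is large, we use the gradient term that arises when the eigenvector of $w$ is allowed to rotate. This term is controlled because $e^{-f}(2\Ric-Rg)$ is a Codazzi tensor, as observed by Catino-Mantegazza-Mazzieri \cite{CMM15}. Such gradient terms are familiar from convexity theorems for mean curvature flow solitons, for example \cite{SX20}, and the cutoff argument is in the spirit of \cite{Che09}. In dimension four we keep the reduction along $\na f$ and the combination $|{\Rm}|+|{\Ric}|^2$ from \cite{MW15}. The subtraction of a multiple of $R$ and the barrier $(-f)^{-1/2}$ are adapted from \cite{CMZ}.

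Section 2 collects the common tools and proves Theorem \ref{thmC}. Section 3 proves Theorems \ref{thmA} and \ref{thmB}.

\section{Positive curvature of 3-dimensional expanders}

We begin with notation and formulas that are used in both sections. Put
\[
\D=\Delta-\na_{\na f},\qquad N=2|{\Ric}|^2,\qquad S=2\Ric-Rg,\qquad \Rm(\Ric)_{ij}=R_{iklj}R_{kl},
\]
where $R_{ijji}$ is a sectional curvature. Let $w$ be the largest eigenvalue of $S$. In dimension three, the least sectional curvature is $-w/2$. The letter $C$ denotes constants that depend only on the soliton and the base point. The following identities are standard (see \cite{CLN06}):
\begin{gather}
\na R=2\Ric(\na f),\qquad \na_kR_{ij}-\na_jR_{ik}=R_{kjil}f_l,\label{first}\\
\D R=\kappa R-N,\qquad \D S=\kappa S-4\Rm(\Ric)+Ng,\qquad \D\Rm=\kappa\Rm+\Rm*\Rm.\label{second}
\end{gather}

Since $\Ric+\na^2f\ge-g/2$, the weighted Laplacian comparison theorem \cite{WW09} gives $\D r\le C+r/2$ in the barrier sense away from a small ball about the base point. Thus $\rho=\ln(1+r^2)$ is proper and nonnegative, and at each point it has a smooth upper barrier satisfying
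\begin{equation}\label{rho}
|\na\rho|\le1,\qquad \D\rho\le C.
\end{equation}

Lower barriers for $w$ are obtained as follows. Let $e$ be a unit eigenvector of $S$ at $p$ with eigenvalue $w$, and extend it to a unit vector field $E$. The derivative $\na E(p)$ can be prescribed to be any linear map into $e^\perp$. The function $\tilde w=S(E,E)$ satisfies $\tilde w\le w$, with equality at $p$. Since $\la E,\D E\ra=-|\na E|^2$, at $p$ we have $\na\tilde w=(\na S)(e,e)$ and
\begin{equation}\label{test}
\D\tilde w=(\D S)(e,e)+4\sum_k(\na_kS)(e,\na_kE)-2\sum_k(wg-S)(\na_kE,\na_kE).
\end{equation}

\begin{Lemma}\label{alg}
Every $3$-dimensional algebraic curvature tensor satisfies
\begin{gather}
2\Rm(\Ric)=3R\Ric-4\Ric^2+(N-R^2)g,\label{alg1}\\
N\le(R+w)^2+2w^2.\label{alg2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the Ricci eigenvalues. In an eigenbasis the curvature operator is diagonal, with sectional curvatures $K_{ij}=\lambda_i+\lambda_j-R/2$. Evaluating $\sum_{j\ne i}K_{ij}\lambda_j$ gives \eqref{alg1}. Next, $\lambda_1=(R+w)/2$. The numbers $\lambda_2,\lambda_3$ are at most $\lambda_1$ and have sum $\lambda_1-w$. Hence $\lambda_2^2+\lambda_3^2\le\lambda_1^2+w^2$, which is \eqref{alg2}.
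\end{proof}

On a $3$-dimensional soliton, substituting \eqref{alg1} and $\Ric(e)=\frac12(R+w)e$ into \eqref{second} gives
\begin{equation}\label{F}
(\D S)(e,e)=\kappa w+F,\qquad\text{where}\quad F:=R^2+Rw+2w^2-N.
\end{equation}

\begin{Lemma}\label{min}
Let $a$ be a constant, and let $u>0$ and $\Psi$ be smooth near $p$. Suppose that $aR/u-\ln u-\Psi$ has a local minimum at $p$, and put $V=\na\ln u+\na\Psi$. Then at $p$,
\begin{gather}
(aR+u)V=a\na R+aR\na\Psi,\label{min1}\\
au\,\D R-(aR+u)\D u\ge u^2\left(|V|^2-|\na\Psi|^2+\D\Psi\right).\label{min2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $m$ be the minimum value. The function $aR-u(\ln u+\Psi+m)$ has a local minimum at $p$, where $\ln u+\Psi+m=aR/u$. Its gradient vanishes there, which is \eqref{min1}. Its weighted Laplacian is nonnegative there, that is,
\[
a\D R-\left(\frac{aR}{u}+1\right)\D u-\frac{|\na u|^2}{u}-2\la\na u,\na\Psi\ra-u\D\Psi\ge0.
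\]
Multiplying by $u$ gives \eqref{min2}.
\end{proof}

For the rest of this section, $(M^3,g,f)$ is a complete noncompact expander. Add a constant to $f$ so that $v=-f$ satisfies Hamilton's identity and the trace of \eqref{soliton} in the form
\begin{equation}\label{vexp}
|\na f|^2+R=v,\qquad \D v=|\na f|^2+R+\tfrac32=v+\tfrac32.
\end{equation}
The next proposition is the main step.

\begin{Proposition}\label{key}
If $R\ge0$, then $M$ has nonnegative sectional curvature.
\end{Proposition}

\begin{proof}
Suppose that $w(x_0)>0$. For small $\delta\in(0,1)$, define
\[
\varphi=1-\delta\rho,\qquad \Psi=2\ln\varphi-\tfrac{200}{3}e^{-v/100},\qquad H=\frac{2R}{w}-\ln w-\Psi
\]
on the bounded open set $\{w>0,\ \varphi>0\}$, which contains $x_0$. Since $H\ge-\ln(w\varphi^2)$, the function $H$ tends to $+\infty$ at the boundary of this set, and it attains its minimum at some point $p$. We shall show that
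\begin{equation}\label{goal}
w\varphi^2\le C\delta\quad\text{at }p,
\end{equation}
with $C$ independent of $\delta$. Then $H(x_0)\ge H(p)\ge-\ln(C\delta)$. This is absurd, since $H(x_0)$ stays bounded as $\delta\to0$.

Take an orthonormal Ricci eigenbasis $e_1=e,e_2,e_3$ at $p$, and put $\xi=\sum_{j=2,3}(\na_1S_{1j})e_j$. The form $wg-S$ is nonnegative with trace $R+3w$, so it is at most $(R+3w)g$. Choose $E$ with $\na_1E=\xi/(R+3w)$ and $\na_2E=\na_3E=0$ at $p$. Then \eqref{test} and \eqref{F} give
\begin{equation}\label{wexp}
\D\tilde w\ge-w+F+\frac{2|\xi|^2}{R+3w}.
\end{equation}
Because $R\ge0$, replacing $w$ by $\tilde w$ and $\rho$ by its upper barrier can only increase $H$, and does not change $H(p)$. We make these replacements and apply Lemma \ref{min} with $a=2$ and $u=\tilde w$. Everything below is evaluated at $p$. Inserting $\D R=-R-N$ and \eqref{wexp} into \eqref{min2}, and using $(2R+w)/(R+3w)\ge1/3$, we obtain
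\begin{equation}\label{master}
1\ge\frac{2wN+(2R+w)F}{w^2}+\left(|V|^2+\frac{2|\xi|^2}{3w^2}\right)+\left(\D\Psi-|\na\Psi|^2\right).
\end{equation}
We estimate the three terms in turn. Write
\[
\na\Psi=-c\na f+Y,\qquad c=\tfrac23e^{-v/100}\in\left(0,\tfrac23\right],\qquad Y=2\na\ln\varphi.
\]

\emph{The curvature term.} The numerator $2wN+(2R+w)F$ is affine in $N$. At $N=0$ it equals $2R^3+3R^2w+5Rw^2+2w^3$, and at $N=(R+w)^2+2w^2$ it equals $Rw^2+5w^3$. So by \eqref{alg2},
\begin{equation}\label{t1}
\frac{2wN+(2R+w)F}{w^2}\ge R+w.
\end{equation}

\emph{The gradient term.} By \eqref{first}, $\na_1R=(R+w)f_1$. Thus \eqref{min1} reads
\[
(2R+w)V_1=2\big((1-c)R+w\big)f_1+2RY_1.
\]
For $j=2,3$, the two identities in \eqref{first} give the Codazzi relation
\[
\xi_j-\na_j\tilde w=\na_1S_{1j}-\na_jS_{11}=-2K_{1j}f_j+2\lambda_jf_j=-wf_j,
\]
and therefore $V_j=\xi_j/w+(1-c)f_j+Y_j$. As $1-c\ge1/3$, in all three directions we have
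\[
\tfrac13|f_i|\le|V_i|+|\xi_i|/w+|Y_i|.
\]
Squaring and summing gives $|\na f|^2\le27\left(|V|^2+|\xi|^2/w^2+|Y|^2\right)$. Hence
\begin{equation}\label{t2}
|V|^2+\frac{2|\xi|^2}{3w^2}\ge\frac{|\na f|^2}{50}-|Y|^2.
\end{equation}

\emph{The weight term.} We have $|\na\Psi|^2\le\frac32c^2|\na f|^2+3|Y|^2\le c|\na f|^2+3|Y|^2$. By \eqref{vexp},
\[
\D\Psi=c\left(|\na f|^2+R+\tfrac32\right)-\tfrac{c}{100}|\na f|^2+2\D\ln\varphi.
\]
It follows that
\begin{equation}\label{t3}
\D\Psi-|\na\Psi|^2\ge e^{-v/100}-\frac{|\na f|^2}{100}-3|Y|^2+2\D\ln\varphi.
\end{equation}

Finally, \eqref{rho} gives $4|Y|^2-2\D\ln\varphi\le C\delta\varphi^{-2}$. Substituting \eqref{t1}, \eqref{t2}, and \eqref{t3} into \eqref{master}, and using $v=|\na f|^2+R$, we find
\[
1\ge w+\frac{v}{100}+e^{-v/100}-\frac{C\delta}{\varphi^2}\ge w+1-\frac{C\delta}{\varphi^2}.
\]
This is \eqref{goal}.
\end{proof}

For bounded $R$ and proper $f$, the next lemma is due to Chan \cite[Theorem 6]{Cha23}. We avoid those assumptions by using as a barrier the profile of the heat flow of $|x|^{-2}$ on $\mathbb R^3$.

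\begin{Lemma}\label{scalar}
Condition \eqref{hyp} implies $R\ge0$.
\end{Lemma}

\begin{proof}
Suppose not. Then $R$ attains a negative minimum. The inequality
\[
\D R\le-R-\tfrac23R^2=-\tfrac23R\left(R+\tfrac32\right)
\]
shows that $R\ge-3/2$. Since $R\not\equiv-3/2$, the strong maximum principle gives $R>-3/2$. By \eqref{vexp}, $v+\frac32>|\na v|^2$, so $-\frac32<v\le C(1+r^2)$.

Let $\eta(s)=\int_0^1e^{-st}(1-t)^{-1/2}\,dt$. Integrating $\frac{d}{dt}\big(t(1-t)^{1/2}e^{-st}\big)$ over $[0,1]$ yields
\[
s\eta''+\left(s+\tfrac32\right)\eta'+\eta=0.
\]
This equation has two consequences. First, $\D\eta(v)=-\eta-R\eta''$ by \eqref{vexp}. Second, $\frac32\eta''-\eta=(s+\frac32)(\eta'+\eta'')<0$ for $s>-\frac32$, because $t^2-t<0$ on $(0,1)$.

Moreover, $\eta(v)\ge\int_0^1e^{-vt}dt\ge C^{-1}(1+r^2)^{-1}$. So by \eqref{hyp}, $R/\eta(v)$ attains a negative minimum $-m$. At the minimum point, $R=-m\eta$ and
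\[
0\le\D\big(R+m\eta(v)\big)\le-\tfrac23R^2-mR\eta''=m^2\eta\left(\eta''-\tfrac23\eta\right)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
By Lemma \ref{scalar} and Proposition \ref{key}, the sectional curvature is nonnegative. Hence $\na^2v\ge g/2$, and $M$ is diffeomorphic to $\mathbb R^3$. Apply Hamilton's strong maximum principle \cite{Ham86} to the canonical form. It says that, at all times shortly after the initial one, a complete simply connected $3$-dimensional Ricci flow with nonnegative sectional curvature is flat, positively curved, or the product of a line and a positively curved surface. By self-similarity the same holds for $g$. In the product case $R$ is a positive constant along a line, which is impossible if $R\le o(r^{-1})$.
\end{proof}

\section{Curvature estimates for 4-dimensional steady solitons}

Let $(M^4,g,f)$ be a complete, non-Ricci-flat steady soliton. Chen \cite{Che09} proved that complete ancient Ricci flows have $R\ge0$, so $R>0$ by \eqref{second} and the strong maximum principle. After scaling, Hamilton's identity is
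\[
|\na f|^2+R=1.
\]

Where $\na f\ne0$, put $n=\na f/|\na f|$. Let $\Rm'$ be the tensor obtained from $\Rm$ by projecting all four arguments onto $n^\perp$, and let $\Ric'$ and $R'$ be its contractions. By \eqref{first},
\begin{equation}\label{reduce}
|{\Rm}-{\Rm'}|\le C|\na{\Ric}|/|\na f|.
\end{equation}
Since $\Rm'$ is an algebraic curvature tensor on a $3$-dimensional space, $|{\Rm'}|\le C|{\Ric'}|$. This gives the inequality of Munteanu-Wang \cite{MW15},
\begin{equation}\label{MW}
|{\Rm}|\le C\big(|{\Ric}|+|\na{\Ric}|/|\na f|\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Where $|\na f|^2\le1/2$ we have $R\ge1/2$, so bounded curvature gives $|{\Rm}|\le CR\le C|{\Ric}|$. Elsewhere \eqref{MW} applies. Thus on all of $M$,
\[
|{\Rm}|^2\le C\big(|{\Ric}|^2+|\na{\Ric}|^2\big).
\]
The function $|{\Rm}|$ is smooth because $R>0$. By \eqref{second}, Kato's inequality, and bounded curvature,
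\[
\D|{\Rm}|\ge-C|{\Rm}|^2,\qquad \D|{\Ric}|^2\ge2|\na{\Ric}|^2-C|{\Ric}|^2,\qquad \D R=-2|{\Ric}|^2.
\]
Choosing first $a$ and then $b$ large, we see that $u=|{\Rm}|+a|{\Ric}|^2-bR$ satisfies
\[
\D u\ge|{\Rm}|^2,\qquad u\le C|{\Rm}|\le C.
\]
For $\delta>0$, the function $u-\delta\rho$ attains its maximum. At the maximum point, \eqref{rho} gives $|{\Rm}|^2\le\D u\le C\delta$, so $u\le C\sqrt\delta$ there. Therefore $u-\delta\rho\le C\sqrt\delta$ on $M$. Letting $\delta\to0$, we get $u\le0$, and hence $|{\Rm}|\le bR$.
\end{proof}

From now on, assume the hypotheses of Theorem \ref{thmB}. Add a constant to $f$ so that $v=-f\ge1$, and note that $\D v=R+|\na f|^2=1$. Fix $v_0$ with $|\na f|^2\ge1/2$ on $\{v\ge v_0\}$. Then $v$ is comparable to $r$ near infinity. Indeed, $|\na v|\le1$, and a unit speed curve following $\na f$ from $x$ reaches the compact set $\{v\le v_0\}$ within length $\sqrt2\,v(x)$.

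Cao-Cui \cite[Theorem 4.1]{CC20} proved that a complete, non-Ricci-flat $4$-dimensional steady soliton with $R\to0$ at infinity has bounded curvature. So Theorem \ref{thmA} applies, and we obtain the first of the estimates
\begin{equation}\label{decay}
|{\Rm}|\le CR\le Cv^{-1},\qquad |\na{\Rm}|\le Cv^{-3/2}.
\end{equation}
For the second, let $\ell=r(x)$ be large. The flow of $\na f$ has speed at most $1$, so the canonical form has curvature at most $C/\ell$ on $B_g(x,\ell/4)\times[-\ell/4,0]$. Shi's local derivative estimate (see \cite{CLN06}) then gives $|\na{\Rm}|(x)\le C\ell^{-3/2}$.

Recall that $w$ is the largest eigenvalue of $S=2\Ric-Rg$, now on the whole $4$-dimensional tangent space.

\begin{Lemma}\label{w4}
On $\{v\ge v_0\}$ we have $\Rm\ge-\frac12\max(w,0)-Cv^{-3/2}$. At each point of this set where $w>0$, there is a smooth lower barrier $\tilde w$ for $w$ with
\begin{equation}\label{wsteady}
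\D\tilde w\ge-\frac{Nw}{R+w}-C_0v^{-5/2},
\end{equation}
where $C_0$ does not depend on the point.
\end{Lemma}

\begin{proof}
By \eqref{reduce} and \eqref{decay}, $\Rm-\Rm'=O(v^{-3/2})$, and both tensors are $O(v^{-1})$. Let $\lambda=(R+w)/2$ be the largest eigenvalue of $\Ric$, and let $\lambda'$ be the largest eigenvalue of $\Ric'$ on $n^\perp$. Then $\lambda=\max(\lambda',0)+O(v^{-3/2})$ and $\lambda'\ge R'/3\ge-Cv^{-3/2}$. Hence
\[
w':=2\lambda'-R'=w+O(v^{-3/2}).
\]
The curvature operator of $\Rm'$ is at least $-\frac12\max(w',0)$, which proves the first claim.

Applying Lemma \ref{alg} to $\Rm'$ on $n^\perp$ gives
\begin{gather*}
2\Rm(\Ric)=3R\Ric-4\Ric^2+(N-R^2)(g-n\otimes n)+O(v^{-5/2}),\\
N\le(R+w)^2+2w^2+Cv^{-5/2}.
\end{gather*}
Let $e$ be a unit eigenvector of $\Ric$ for $\lambda$. Since $\Ric'(e,n)=0$, we have $\lambda\la e,n\ra=\Ric(e,n)=O(v^{-3/2})$. Also $\lambda\ge R/4$ and $|N-R^2|\le CR^2$, so
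\[
|N-R^2|\,\la e,n\ra^2\le CRv^{-3/2}\le Cv^{-5/2}.
\]
Take $\na E=0$ at the point. By \eqref{test} and the computation that gave \eqref{F}, $\D\tilde w=F+O(v^{-5/2})$. Finally, for $w>0$,
\[
(R+w)F+wN=2w^3+R\left[(R+w)^2+2w^2-N\right]\ge-CRv^{-5/2}.
\]
Dividing by $R+w\ge R$ proves \eqref{wsteady}.
\end{proof}

\begin{Proposition}\label{wdecay}
We have $w\le Cv^{-3/2}$ on $M$.
\end{Proposition}

\begin{proof}
Choose $C_1$ with $N\le C_1R^2$, and put $\beta=2C_1Rv^{-1/2}+v^{-3/2}$. Then $\beta\le Cv^{-3/2}$. From $\D v=1$, $\D R=-N$, and \eqref{decay},
\[
\D\beta=-2C_1Nv^{-1/2}-C_1Rv^{-3/2}-\tfrac32v^{-5/2}+O(v^{-3}).
\]
After increasing $v_0$, it follows that
\begin{equation}\label{beta}
\D\beta+\frac NR\,\beta\le-v^{-5/2}\quad\text{on }\{v\ge v_0\}.
\end{equation}
Fix $K>C_0$ so large that $u=w-K\beta$ is negative on the compact set $\{v\le v_0\}$. It suffices to show that $u\le0$ everywhere.

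Suppose not. On $\{u>0\}$ we have $R/u-\ln u\ge-\ln u$, and $u\to0$ both at the boundary of this set and at infinity. So $R/u-\ln u$ attains its minimum at a point with $v>v_0$. This point remains a local minimum when $u$ is replaced by its lower barrier $\tilde u=\tilde w-K\beta$. Lemma \ref{min} with $a=1$ and $\Psi=0$ gives
\[
\D\tilde u\le-\frac{Nu}{R+u}.
\]
On the other hand, $s\mapsto s/(R+s)$ has slope at most $1/R$ for $s\ge0$. So \eqref{wsteady} and \eqref{beta} give
\[
\D\tilde u>-\frac{Nw}{R+w}+\frac NR\,(w-u)\ge-\frac{Nu}{R+u},
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Near infinity $v$ is comparable to $r$. There the upper bound follows from \eqref{decay}, and the lower bound follows from Lemma \ref{w4} and Proposition \ref{wdecay}. On the remaining compact set, both bounds hold after increasing the constant.
\end{proof}

\end{document}
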